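\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\va}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Mass, Angular Momentum, and Quasiconformal Maps]
{The Mass-Angular Momentum Inequality \\ via Quasiconformal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality $m\geq\sqrt{|\cJ|}$, including its case of equality, for complete, simply connected, axisymmetric, maximal initial data with any finite number of asymptotically flat or asymptotically cylindrical ends. The theorem is due to Han, Khuri, Weinstein, and Xiong, who use a flow of singular harmonic maps and a uniqueness theorem for stationary black holes. Here all the black holes are merged in one step, by a quasiconformal change of coordinates in the orbit half-plane that does not increase the renormalized energy. The only harmonic map needed for the inequality is the explicit extreme Kerr map.
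\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Penrose's picture of gravitational collapse \cite{Penrose} predicts that the ADM mass $m$ of an axisymmetric spacetime with conserved angular momentum $\cJ$ obeys
\begin{equation}\label{ineq}
m\geq\sqrt{|\cJ|},
\end{equation}
see \cite[Section 8]{Mars}. For maximal data with an arbitrary number of black holes, this was established by Han-Khuri-Weinstein-Xiong \cite{HKWX2}. The purpose of the present paper is to prove their theorem by a short and direct argument.

We adopt the setting of \cite{HKWX2}. An initial data set $(M,g,k)$ is a smooth connected Riemannian 3-manifold together with a symmetric 2-tensor. It is \textit{maximal} if $\mathrm{Tr}_gk=0$, and then its energy and momentum densities are given by
\[
16\pi\mu=R-|k|_g^2,\qquad 8\pi J=\operatorname{div}_gk,
\]
with $R$ the scalar curvature. It is \textit{axisymmetric} if $g$ and $k$ are invariant under an effective $U(1)$ action, whose generator we call $\eta$. Outside a compact set, $M$ consists of ends $M_0,\dots,M_N$, and those with $i\geq1$ model the black holes. An end is \textit{asymptotically flat} if $R$ is integrable on it and, in some chart onto the exterior of a Euclidean ball,
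\[
|\partial^\ell(g_{ij}-\delta_{ij})|=O(r^{-q-\ell})\ \text{ for }\ell\leq6,\qquad |k|=O(r^{-q-1}),\qquad q>\tfrac12 .
\]
An end is \textit{asymptotically cylindrical} if it is diffeomorphic to $\R_+\times S^2$ and $g$ converges exponentially, with seven derivatives, to an axisymmetric metric $f^2dt^2+g_{S^2}$ whose coefficients do not depend on $t$. We write $m$ for the ADM mass of $M_0$, and $\cJ$ for its angular momentum, which is the limit of $\frac1{8\pi}$ times the outward flux of $k(\eta,\cdot)$ through large coordinate spheres.

For one black hole, \eqref{ineq} goes back to Dain \cite{Dain}, with extensions by Chru\'sciel-Li-Weinstein \cite{CLW} and Schoen-Zhou \cite{SchoenZhou}. For several, it was shown in \cite{CLW,KhuriWeinstein} that $m$ is bounded below by the renormalized energy of a singular harmonic map, which is not explicit. In \cite{HKWX2} that energy is estimated by moving the singularities along a flow until they collide. This requires the asymptotic analysis of \cite{HKWX1}, smooth dependence of the maps on their singularities, a study of collisions, and the black hole uniqueness theorem of \cite{HKWX3}. None of these ingredients is used below.

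\begin{thm}\label{main}
Suppose that $(M,g,k)$ is complete, simply connected, axisymmetric, and maximal, that $M_0$ is asymptotically flat, and that each of the finitely many remaining ends is asymptotically flat or asymptotically cylindrical. If $\mu\geq0$ and $J(\eta)=0$, then
\[
m\geq\sqrt{|\cJ|}.
\]
Equality holds precisely when the data are those of a constant time slice of an extreme Kerr spacetime.
\end{thm}

The case $N=0$ is allowed if Minkowski space is counted as extreme Kerr with mass zero.

The proof starts from the classical bound
\[
4m\geq\int_{\rho>0}\left(\rho|\nabla U|^2+\rho^{-3}e^{4U}|\nabla v|^2\right)d\rho\,dz
\]
in Brill coordinates, where $v$ is the twist potential. Suppose that a change of coordinates $F$ multiplies $\rho$ by a function $\lambda\geq1$, and also stretches the direction of $\nabla U$ by the same factor $\lambda$ relative to the orthogonal direction. In the first term of the integral the two effects cancel exactly, while the second term is multiplied by at most $\lambda^{-2}$. In the complex variable $\zeta=\rho+iz$, the condition on $F$ is the Beltrami equation
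\begin{equation}\label{beltrami}
F_{\bar\zeta}=\frac{\re F-\rho}{\re F+\rho}\left(\frac{U_\rho+iU_z}{|\nabla U|}\right)^{2}F_\zeta .
\end{equation}
We solve it with Schauder's fixed point theorem, and obtain $\lambda\geq1$ from the maximum principle. Moreover, we may require that $F$ open a segment running alongside all the black holes into a semicircle. Segments have zero capacity in $\R^3$, so $U$ can first be made very negative on this one at almost no cost. Since the Dirichlet energy of $U$ is preserved, the semicircle is then very small. Outside of it we see a single black hole, which can be compared with extreme Kerr.

Equation \eqref{beltrami} was suggested by the differential inequality $\Delta_{\rho,z}\alpha+\rho^{-1}|\nabla\alpha|\geq0$, discovered in \cite{HKWX3} for the Weyl conformal factor $\alpha$ of a stationary solution. Informally, $F$ is a finite version of the variation of coordinates dual to that inequality, and it makes sense for maps that are not harmonic. The fixed point method for quasilinear Beltrami equations is classical, see \cite{Bojarski} and \cite[Chapter 8]{AIM}. The comparison with extreme Kerr is the convexity argument of Schoen-Zhou \cite{SchoenZhou}, which we prove in the form needed. Beyond standard elliptic theory, we quote only Brill's coordinates and mass formula, the extreme Kerr solution, and textbook properties of planar quasiconformal maps.

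The paper has the following plan. Section \ref{sec2} reduces Theorem \ref{main} to an energy inequality, and states the comparison result for one black hole. The map $F$ is constructed in Section \ref{sec3}, and is used in Section \ref{sec4} to merge the black holes. Section \ref{sec5} proves the main theorem, and Section \ref{sec6} proves the comparison result.

\section{Background and Set Up}\label{sec2}

Let $(\rho,z,\phi)$ be cylindrical coordinates on $\R^3$, and write $\rho=r\sin\theta$, $z=r\cos\theta$. We use the following subsets of the $\rho z$-plane:
\[
\Pi=\{\rho>0\},\qquad \Pi_\delta=\{\rho>\delta\},\qquad \Omega_s=\{\rho>0,\ r>s\}.
\]
Gradients and divergences without a subscript are those of this plane, and integrals over its subsets are taken against $d\rho\,dz$. We set $\Delta_{\rho,z}=\partial_\rho^2+\partial_z^2$ and $\Delta=\Delta_{\rho,z}+\rho^{-1}\partial_\rho$.

The next result extends Brill's work \cite{Brill}. It is proved in \cite[Theorem 2.9, Remark 3.2, (3.9)]{Chrusciel} for asymptotically flat ends, and in \cite[Theorem 1.0.5, (4.5.15)]{Sokolowsky} when cylindrical ends are present. It is also the starting point of \cite{HKWX2}.

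\begin{prop}\label{brill}
Under the hypotheses of Theorem \ref{main}, $M$ may be identified with $\R^3\setminus\{p_1,\dots,p_N\}$, with the punctures $p_i$ on the $z$-axis, in such a way that $M_0$ corresponds to $r\to\infty$, $\eta=\partial_\phi$, and
\[
g=e^{2\sigma-2U}(d\rho^2+dz^2)+\rho^2e^{-2U}(d\phi+A_\rho d\rho+A_zdz)^2 .
\]
The coefficients are smooth functions of $(\rho,z)\in\Pi$. Both $U$ and $\sigma$ are continuous on $M$ and tend to zero as $r\to\infty$. The function $\sigma$ is bounded and vanishes on the axis, and $U\to-\infty$ at each puncture. With $\mathcal{A}=\frac12\rho^2e^{-2\sigma}(\partial_zA_\rho-\partial_\rho A_z)^2$, we have
\begin{align}
e^{2\sigma-2U}R&=4\Delta U-2\Delta_{\rho,z}\sigma-2|\nabla U|^2-\mathcal{A},\label{scalar}\\
m&=\frac18\int_\Pi\rho\left(e^{2\sigma-2U}R+2|\nabla U|^2+\mathcal{A}\right).\label{brillmass}
\end{align}
\end{prop}

\subsection{Mass and renormalized energy}
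The 1-form $k(\eta,\cdot)$ is invariant, and it is divergence free because $J(\eta)=0$. By Cartan's formula $\iota_\eta\star k(\eta,\cdot)$ is closed, so it equals $dv$ for a smooth invariant function $v$ on $M$. In an oriented orthonormal frame with $e_3=\eta/|\eta|$, this says that
\begin{equation}\label{twist}
e_1(v)=|\eta|^2k(e_2,e_3),\qquad e_2(v)=-|\eta|^2k(e_1,e_3).
\end{equation}
Let $k'$ be the tensor obtained from $k$ by deleting these two components. Then $|k|_g^2=|k'|_g^2+2\rho^{-4}e^{6U-2\sigma}|\nabla v|^2$, and \eqref{brillmass} becomes
\begin{equation}\label{mass}
m=\frac14E(U,v)+\frac18\int_\Pi\rho\left(e^{2\sigma-2U}\left(16\pi\mu+|k'|_g^2\right)+\mathcal{A}\right),
\end{equation}
where the \textit{renormalized energy} and its density are
\[
E(U,v)=\int_\Pi e(U,v),\qquad e(U,v)=\rho|\nabla U|^2+\rho^{-3}e^{4U}|\nabla v|^2 .
\]
The integral of $e$ over a subset $\Omega$ is denoted by $E_\Omega$.

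Replacing $k$ by $-k$ if necessary, we assume that $\cJ\geq0$. Choose $a>0$ with all punctures in $\{|z|<a\}$. The function $v$ is constant on each of the rays $\{\rho=0,\ \pm z\geq a\}$, and the flux $8\pi\cJ$ is $2\pi$ times the difference of the two constants. After fixing the orientation and adding a constant, we thus have $v=\pm2\cJ$ on these rays. On $\{|z|\geq a\}$ the functions $U$, $\sigma$, and $|k|_g$ are bounded, so \eqref{twist} gives $|\nabla v|\leq C\rho^2$ there.

Call a pair $(U,v)$ of locally Lipschitz functions on $\Pi$ \textit{admissible} if $E(U,v)<\infty$, if $U\to0$ as $r\to\infty$, and if for some $a>0$
\begin{equation}\label{admissible}
v\to\pm2\cJ\quad\text{as }\rho\to0,\text{ uniformly for }\pm z\geq a .
\end{equation}
We have just seen that the initial data give an admissible pair. Note that the definition imposes nothing along the part of the axis that contains the punctures.

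\subsection{The extreme Kerr map}
To a pair $(U,v)$ we associate the map $\Phi=(u,v)$, $u=U-\ln\rho$, into the hyperbolic plane $\Hyp$ with metric $du^2+e^{4u}dv^2$. Distances in $\Hyp$ are given by
\begin{equation}\label{distance}
\cosh 2d_{\Hyp}(\Phi_1,\Phi_2)=\cosh2(u_1-u_2)+2e^{2(u_1+u_2)}(v_1-v_2)^2 .
\end{equation}
For $\cJ>0$ put $m_0=\sqrt{\cJ}$, $\bar r=r+m_0$, and $\Sigma=\bar r^2+m_0^2\cos^2\theta$. A constant time slice of extreme Kerr has the form described in Proposition \ref{brill}, with one puncture at the origin and
\begin{align*}
U_0&=\ln\frac r{\bar r}-\frac12\ln\left(1+\frac{m_0^2}{\bar r^2}+\frac{2m_0^3\sin^2\theta}{\bar r\,\Sigma}\right),\\
v_0&=\cJ\cos\theta\,(3-\cos^2\theta)+\frac{\cJ^2\cos\theta\sin^4\theta}{\Sigma},
\end{align*}
see \cite{Dain}. The corresponding map $\Phi_0=(u_0,v_0)$ solves the axisymmetric harmonic map equations
\begin{equation}\label{harmonic}
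\Delta u=2e^{4u}|\nabla v|^2,\qquad \Delta v+4\nabla u\cdot\nabla v=0 .
\end{equation}
For this slice $A_\rho$, $A_z$, $\mu$, and $k'$ vanish, so $E(U_0,v_0)=4\sqrt{\cJ}$ by \eqref{mass}. The explicit formulas show that, for a constant $C=C(\cJ)$,
\begin{equation}\label{kerr}
\begin{gathered}
|U_0|\leq \frac{C}{\sqrt r},\qquad |\nabla U_0|+e^{2u_0}|\nabla v_0|\leq\frac{C}{r(1+r)},\\
e^{2u_0}\leq\frac{C}{(1+r)^2\sin^2\theta},\qquad |v_0\mp2\cJ|\leq C\sin^4\theta\ \text{ for }\pm z\geq0 .
\end{gathered}
\end{equation}
Theorem \ref{main} will be deduced from \eqref{mass} and the following result.

\begin{thm}\label{energy}
Let $\cJ>0$. Every admissible pair satisfies $E(U,v)\geq4\sqrt{\cJ}$, with equality only if $(U,v)$ is a translate of $(U_0,v_0)$ in the $z$-direction.
\end{thm}

We will reduce this to the case of one black hole confined to a small ball. By an \textit{exterior pair of radius $r_0$} we mean a pair $(U,v)$ that is continuous on $\{\rho\geq0,\ r>r_0\}$, lies in $W^{1,2}_{loc}(\Omega_{r_0})$, has finite energy on $\Omega_{r_0}$, and satisfies the following: $U=0$ for large $r$, $|v|\leq2\cJ$, and $v=\pm2\cJ$ in a neighborhood of the rays $\{\rho=0,\ \pm z>r_0\}$.

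\begin{prop}\label{comparison}
Let $\cJ>0$, let $(U,v)$ be an exterior pair of radius $r_0$, and set $h=d_{\Hyp}(\Phi,\Phi_0)$ and $E_*=E_{\Omega_{r_0}}(U,v)$. Then
\[
4\sqrt{\cJ}+\int_{\Omega_{3r_0}}\rho|\nabla h|^2\leq E_*+C\big(1+\sqrt{E_*}\big)\sqrt{r_0},
\]
where $C$ depends only on $\cJ$.
\end{prop}

The proof is given in Section \ref{sec6}. We also record an elementary estimate. Let $f\in W^{1,2}_{loc}(\Omega_{r_0})$ be continuous and vanish for large $r$. The Cauchy-Schwarz inequality gives $f(r,\theta)^2\leq r^{-1}\int_r^\infty|\nabla f|^2(s,\theta)s^2ds$ for almost every $\theta$, and hence
\begin{equation}\label{radial}
r\int_0^\pi f(r,\theta)^2\sin\theta\,d\theta\leq\int_{\Omega_{r_0}}\rho|\nabla f|^2\qquad\text{for all }r>r_0 .
\end{equation}

\section{The Change of Coordinates and Energy Monotonicity}\label{sec3}

Identify $(\rho,z)$ with $\zeta=\rho+iz$. Let $B_s(p)$ be the open disc of radius $s$ about $p$, and let $B_s=B_s(0)$. The following standard facts may be found in \cite[Chapters 2, 3, and 5]{AIM}.

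\begin{enumerate}
\item[(Q1)] Let $\kappa$ be measurable on $\C$, with $|\kappa|\leq\kappa_0<1$ and $\kappa=0$ outside $\overline{B_S}$. There is a unique quasiconformal homeomorphism $G$ of $\C$ with $G_{\bar w}=\kappa G_w$ and $G(w)=w+O(1/w)$ at infinity, called the principal solution. It is holomorphic on any open set where $\kappa=0$, and $G(\overline{B_S})\subset\overline{B_{2S}}$.
\item[(Q2)] For fixed $\kappa_0$ and $S$, the principal solutions are equicontinuous on compact sets. They converge locally uniformly when the coefficients converge almost everywhere, and the limit is the principal solution for the limiting coefficient.
\item[(Q3)] A quasiconformal map and its inverse preserve null sets and the class $W^{1,2}_{loc}$, and have positive Jacobian almost everywhere. The chain rule and the change of variables formula hold for them.
\item[(Q4)] A sequence of $K$-quasiconformal maps from a disc into a fixed strip, bounded at one point, has a locally uniformly convergent subsequence. The limit is constant or $K$-quasiconformal. A $1$-quasiconformal map is conformal.
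\end{enumerate}

We solve \eqref{beltrami} on $\Pi_\delta$ rather than on $\Pi$. This keeps the equation uniformly elliptic and avoids the punctures.

\begin{prop}\label{existence}
Let $a,\delta>0$, and let $\nu:\Pi_\delta\to\C$ be measurable, with $|\nu|\in\{0,1\}$ and $\nu=0$ outside a bounded set. There exist $b>0$ and a homeomorphism $F$ from $\overline{\Pi_\delta}$ onto $\overline{\Pi_\delta}\setminus B_b(\delta)$, quasiconformal in $\Pi_\delta$, with the following properties.
\begin{enumerate}
\item[(i)] The segment $I=\{\rho=\delta,\ |z|\leq a\}$ is mapped onto the semicircle $\overline{\Pi_\delta}\cap\partial B_b(\delta)$, and the rays $\{\rho=\delta,\ \pm z\geq a\}$ are mapped onto $\{\rho=\delta,\ \pm z\geq b\}$.
\item[(ii)] The function $\lambda=\rho^{-1}\re F$ satisfies $\lambda\geq1$.
\item[(iii)] $F_{\bar\zeta}=\frac{\lambda-1}{\lambda+1}\,\nu^2F_\zeta$ almost everywhere.
\end{enumerate}
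\end{prop}

\begin{proof}
We work in the variable $w=\zeta-\delta$, which ranges over $P=\{\re w\geq0\}$. For $b>0$ the Joukowski map $W\mapsto W-b^2/W$ is a homeomorphism from $P\setminus B_b$ onto $P$. It is conformal in the interior, and takes the semicircle to the segment $[-2ib,2ib]$. Its inverse $W_b(w)=\frac12\big(w+\sqrt{w^2+4b^2}\big)$ satisfies
\begin{equation}\label{joukowski}
|W_b(w)-w|=\frac{b^2}{|W_b(w)|}\leq b .
\end{equation}
With $W_0(w)=w$, the map $(b,w)\mapsto W_b(w)$ is continuous on $[0,\infty)\times P$.

Choose $S\geq a$ so that $\nu=0$ for $|w|>S$, and let $\mathcal{C}$ be the closed convex set of continuous functions $f:P\cap\overline{B_S}\to[0,3S]$. For $f\in\mathcal{C}$ define on $P\cap\overline{B_S}$
\[
\lambda_f=\max\left\{1,\frac{\delta+f}{\delta+\re w}\right\}\leq1+\frac{3S}{\delta},\qquad
\kappa_f=\frac{\lambda_f-1}{\lambda_f+1}\,\nu^2 .
\]
Extend $\kappa_f$ by zero to $P$, and then to $\C$ by $\kappa_f(-\bar w)=\overline{\kappa_f(w)}$. Let $G_f$ be the principal solution. By uniqueness $G_f(-\bar w)=-\overline{G_f(w)}$. In view of its behavior at infinity, $G_f$ therefore maps $P$ onto itself and is increasing along the imaginary axis. Define $b>0$ and $c\in\R$ by $G_f(\pm ia)=i(c\pm2b)$, and set
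\[
H_f=W_b\circ(G_f-ic):P\to P\setminus B_b .
\]
This homeomorphism has Beltrami coefficient $\kappa_f$, and takes $[-ia,ia]$ onto the semicircle. By (Q1) we have $b\leq S$ and $|c|\leq 2S$, and then \eqref{joukowski} gives $0\leq\re H_f\leq3S$ on $P\cap\overline{B_S}$. Thus $f\mapsto\re H_f$ maps $\mathcal{C}$ into itself. By (Q2) and the Arzel\`a-Ascoli theorem, this map is continuous and has precompact image. Schauder's theorem provides a fixed point $f$. Write $H=H_f$.

Consider the open set $\mathcal{O}=\{\re H<\re w\}$. It does not meet the imaginary axis, since $\re H\geq0$. On $\mathcal{O}$ we have $\kappa_f=0$, because $f=\re H$ on $P\cap\overline{B_S}$. Hence $\re(w-H)$ is positive and harmonic in $\mathcal{O}$. It vanishes on $\partial\mathcal{O}$, and it tends to zero at infinity by (Q1) and \eqref{joukowski}. The maximum principle shows that $\mathcal{O}$ is empty. In particular $\lambda_f=(\delta+\re H)/(\delta+\re w)$, and $F(\zeta)=\delta+H(\zeta-\delta)$ has the stated properties.
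\end{proof}

The next computation is the central point of the paper.

\begin{lem}\label{monotone}
Let $U$ and $v$ be locally Lipschitz on $\overline{\Pi_\delta}$, with $U$ compactly supported. Set $\nu=(U_\rho+iU_z)/|\nabla U|$ where $\nabla U\neq0$, and $\nu=0$ elsewhere. Let $F$ be given by Proposition \ref{existence}, and put $(\tilde U,\tilde v)=(U,v)\circ F^{-1}$. Then for every measurable $\Omega\subset\Pi_\delta$,
\begin{align}
\int_{F(\Omega)}\rho|\nabla\tilde U|^2&=\int_\Omega\rho|\nabla U|^2,\label{Uenergy}\\
\int_{F(\Omega)}\rho^{-3}e^{4\tilde U}|\nabla\tilde v|^2&\leq\int_\Omega\lambda^{-2}\rho^{-3}e^{4U}|\nabla v|^2 .\label{venergy}
\end{align}
\end{lem}

\begin{proof}
At almost every point where $\nu\neq0$, property (iii) gives
\[
dF(\nu)=\frac{2\lambda}{\lambda+1}F_\zeta\,\nu,\qquad dF(i\nu)=\frac{2}{\lambda+1}F_\zeta\,i\nu .
\]
These vectors are orthogonal, and their lengths have ratio $\lambda$. So for a locally Lipschitz function $f$ and $\tilde f=f\circ F^{-1}$,
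\[
\big(|\nabla\tilde f|^2\circ F\big)\det dF=\lambda^{-1}(\partial_\nu f)^2+\lambda(\partial_{i\nu}f)^2 .
\]
Where $\nu=0$ the differential $dF$ is conformal, and the left-hand side equals $|\nabla f|^2$. In both cases it equals $\lambda^{-1}|\nabla U|^2$ for $f=U$, and is at most $\lambda|\nabla v|^2$ for $f=v$. Since $\rho\circ F=\lambda\rho$, the result follows by changing variables.
\end{proof}

\section{Merging of Punctures}\label{sec4}

Fix $\cJ>0$ and an admissible pair $(U,v)$, with $a$ as in \eqref{admissible}. In this section and the next, $C$ denotes constants that are independent of the parameter $\va\in(0,1)$.

We first make $U$ very negative on the segment $I$. For $0<\delta<\va$ define on $\overline{\Pi_\delta}$
\[
\psi=\frac1\va\,\min\{1,(a+1-|z|)_+\}\,\frac{(\ln(\va/\rho))_+}{\ln(\va/\delta)} .
\]
This function is nonnegative, Lipschitz, and compactly supported. It vanishes for $\rho\geq\va$ and equals $1/\va$ on $I$. For fixed $\va$ we have $\int_{\Pi_\delta}\rho|\nabla\psi|^2=O(1/\ln(\va/\delta))$ as $\delta\to0$. Hence we may fix $\delta=\delta(\va)<\va$ so small that
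\begin{equation}\label{delta}
\int_{\Pi_\delta}\rho|\nabla\psi|^2\leq\va,\qquad\int_{\{0<\rho<2\delta\}}\rho|\nabla U|^2\leq\va,
\end{equation}
and, by \eqref{admissible}, so that $\pm(1+\va)v\geq2\cJ$ on the rays $\{\rho=\delta,\ \pm z\geq a\}$. On $\overline{\Pi_\delta}$ set
\[
U_\va=\min\{U+\va,-\psi\},\qquad v_\va=\max\big\{-2\cJ,\min\{2\cJ,(1+\va)v\}\big\}.
\]
Then $U_\va$ is nonpositive, and it has compact support because $U\to0$ at infinity. Moreover $U_\va\leq-1/\va$ on $I$, while $v_\va=\pm2\cJ$ on the two rays. Almost everywhere,
\begin{equation}\label{truncation}
|\nabla U_\va|^2\leq|\nabla U|^2+|\nabla\psi|^2,\qquad e^{4U_\va}|\nabla v_\va|^2\leq(1+\va)^2e^{4\va}e^{4U}|\nabla v|^2 .
\end{equation}

Let $F_\va$, $\lambda_\va$, and $b$ be obtained by applying Lemma \ref{monotone} to $(U_\va,v_\va)$, and set
\[
(\tilde U_\va,\tilde v_\va)=(U_\va,v_\va)\circ F_\va^{-1}\quad\text{on }\overline{\Pi_\delta}\setminus B_b(\delta).
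\]
Extend this pair to the strips $\{0\leq\rho<\delta,\ \pm z>b\}$ by
\[
\tilde U_\va(\rho,z)=\tilde U_\va(2\delta-\rho,z),\qquad\tilde v_\va=\pm2\cJ .
\]
It is now defined at every point with $\rho\geq0$ and $r>r_\va:=b+\delta$.

\begin{prop}\label{merge}
The pair $(\tilde U_\va,\tilde v_\va)$ is an exterior pair of radius $r_\va\leq C\va$, and
\[
E_{\Omega_{r_\va}}(\tilde U_\va,\tilde v_\va)+\int_{\Pi_\delta}(1-\lambda_\va^{-2})\rho^{-3}e^{4U}|\nabla v|^2\leq E(U,v)+C\va .
\]
\end{prop}

\begin{proof}
By \eqref{Uenergy}, \eqref{delta}, and \eqref{truncation},
\begin{equation}\label{dirichlet}
\int_{F_\va(\Pi_\delta)}\rho|\nabla\tilde U_\va|^2\leq\int_\Pi\rho|\nabla U|^2+\va\leq C .
\end{equation}
Property (i) shows that $\tilde U_\va\leq-1/\va$ on the semicircle of radius $b$ about $\delta$. Apply \eqref{radial} to $\tilde U_\va(\,\cdot+\delta)$ and let $r\to b$. Since $\rho-\delta\leq\rho$, we obtain $2b\va^{-2}\leq C$. Thus $r_\va\leq C\va$.

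We next estimate the energy of the two strips, to which only $\tilde U_\va$ contributes. Reflecting them across $\{\rho=\delta\}$ increases the weight $\rho$, and carries them into $F_\va(\Pi_\delta)\cap\{\rho<2\delta\}$. As $\lambda_\va\geq1$, the preimage of this set under $F_\va$ lies in $\{\delta<\rho<2\delta\}$. By \eqref{Uenergy}, \eqref{delta}, and \eqref{truncation}, the energy of the strips is therefore at most $2\va$. Adding \eqref{dirichlet} and \eqref{venergy} gives
\[
E_{\Omega_{r_\va}}(\tilde U_\va,\tilde v_\va)\leq\int_\Pi\rho|\nabla U|^2+3\va+(1+\va)^2e^{4\va}\int_{\Pi_\delta}\lambda_\va^{-2}\rho^{-3}e^{4U}|\nabla v|^2,
\]
which implies the stated inequality.

Finally, the pair is continuous across $\{\rho=\delta\}$ by (i), and its gradient is locally square integrable up to this line from both sides. With (Q3), it follows that the pair lies in $W^{1,2}_{loc}(\Omega_{r_\va})$. The other requirements for an exterior pair hold by construction.
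\end{proof}

\section{Proof of the Main Theorem}\label{sec5}

\subsection{Inequality}
Let $\cJ>0$ and let $(U,v)$ be admissible. Denote by $h_\va$ the hyperbolic distance between $(\tilde U_\va-\ln\rho,\tilde v_\va)$ and $\Phi_0$. Propositions \ref{comparison} and \ref{merge} combine to give
\begin{equation}\label{final}
4\sqrt{\cJ}+\int_{\Omega_{3r_\va}}\rho|\nabla h_\va|^2+\int_{\Pi_\delta}(1-\lambda_\va^{-2})\rho^{-3}e^{4U}|\nabla v|^2\leq E(U,v)+C\sqrt\va .
\end{equation}
Both integrals are nonnegative, so letting $\va\to0$ yields $E(U,v)\geq4\sqrt{\cJ}$. This is the inequality of Theorem \ref{energy}. By \eqref{mass} we conclude that $m\geq\sqrt{\cJ}$. When $\cJ=0$, the same conclusion is immediate from \eqref{mass}.

\subsection{Rigidity for the energy}
Suppose that $\cJ>0$ and $E(U,v)=4\sqrt{\cJ}$. Then both integrals in \eqref{final} tend to zero with $\va$. We will show that on some disc $F_\va$ is asymptotically a translation, and then use analyticity.

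\textit{Step 1.} The pair minimizes $E$ among admissible pairs. Truncating $v$ at $\pm2\cJ$ preserves admissibility, and would strictly lower the energy if it changed $v$. Hence $|v|\leq2\cJ$. Compactly supported variations show that $\Phi$ is a locally Lipschitz weak solution of \eqref{harmonic}. By interior regularity it is smooth in $\Pi$, and therefore real analytic there \cite{Morrey}.

There is a point at which $U<0$ and $\nabla v\neq0$. Otherwise $\int_\Pi\rho^{-3}|\nabla v|^2\leq E(U,v)$ would be finite, whereas \eqref{admissible} gives $\int_{-a}^av_z^2\,dz\geq2\cJ^2/a$ for all small $\rho$. Such a point is not an extremum of $v$, so $|v|<2\cJ$ there. We may thus fix $\tau>0$ and a disc $D$, with center $\zeta_0$ and closure in $\Pi$, on which
\[
U<-2\tau,\qquad|v|<2\cJ-\tau,\qquad|\nabla v|>\tau .
\]
For small $\va$ we have $U_\va=U+\va<-\tau$ and $v_\va=(1+\va)v$ on $D$. By \eqref{final}, $\lambda_\va\to1$ in measure on $D$.

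\textit{Step 2.} We claim that $\re F_\va$ is bounded on $D$, uniformly for small $\va$. Put $x=\rho-\delta$. Let $f=\min\{-\tilde U_\va,\tau\}$ on $F_\va(\Pi_\delta)$, extended by $\tau$ to the rest of $\Pi_\delta$. If $1/\va>\tau$, then $f$ is constant near the semicircle. It is nonnegative, has bounded support, and satisfies $\int x|\nabla f|^2\leq C$ by \eqref{dirichlet}. Regarding $f$ as an axisymmetric function on $\R^3$ with cylindrical radius $x$, we get $\int xf^6\leq C$ from the Sobolev inequality.

Let $(x_1,x_2)$ be the range of $x$ on the connected set $F_\va(D)$, where $f=\tau$. For almost every $x$ in this interval, $\tau^4\leq4\int f^3|\nabla f|\,dz$. Multiplying by $x$ and integrating gives
\[
\frac{\tau^4}{2}(x_2^2-x_1^2)\leq4\left(\int xf^6\right)^{1/2}\left(\int x|\nabla f|^2\right)^{1/2}\leq C .
\]
Since $\lambda_\va\to1$ in measure on $D$, the number $x_1$ stays bounded. So does $x_2$, which proves the claim.

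\textit{Step 3.} By Step 2 and (iii), the maps $F_\va|_D$ are $K$-quasiconformal for a fixed $K$, and take values in a fixed vertical strip. Set $c_\va=\im(F_\va(\zeta_0)-\zeta_0)$. By (Q4), along some sequence $\va\to0$ the maps $F_\va-ic_\va$ converge locally uniformly on $D$, and we may assume that $c_\va\to c\in[-\infty,\infty]$. The limit map has real part $\rho$, because $\lambda_\va\to1$ in measure. Hence $\lambda_\va\to1$ locally uniformly, and (Q4) shows that the limit is conformal. As it has real part $\rho$ and fixes $\zeta_0$, it is the identity. Consequently, on a smaller concentric disc $D'$ the maps $\zeta\mapsto F_\va^{-1}(\zeta+ic_\va)$ are eventually defined, and converge uniformly to the identity.

Let $\Phi_*(\zeta)=\Phi_0(\zeta+ic)$ if $c$ is finite, and let $\Phi_*=(-\ln\rho,\pm2\cJ)$ if $c=\pm\infty$. In either case $\Phi_0(\,\cdot+ic_\va)\to\Phi_*$ uniformly on $D'$, by \eqref{kerr}. It follows that
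\[
h_\va(\,\cdot+ic_\va)\to h_*:=d_{\Hyp}(\Phi,\Phi_*)\quad\text{uniformly on }D' .
\]
For small $\va$ the disc $D'+ic_\va$ lies in $\Omega_{3r_\va}$, so by \eqref{final} the gradients of these functions tend to zero in $L^2(D')$. Thus $h_*$ is constant on $D'$. By \eqref{distance} the function $\cosh2h_*$ is real analytic, so $h_*$ is constant on all of $\Pi$. The same formula shows that $h_*(\rho,0)\to0$ as $\rho\to\infty$, since $U\to0$ and $v$ is bounded. Therefore $\Phi=\Phi_*$. As $v$ is not constant, $c$ is finite. This completes the proof of Theorem \ref{energy}.

\subsection{Rigidity for the initial data}
An extreme Kerr slice satisfies $m=\sqrt{|\cJ|}$. Conversely, assume that $m=\sqrt{\cJ}$. Then \eqref{mass} gives $E(U,v)=4\sqrt{\cJ}$, and also $\mu=0$, $k'=0$, and $\mathcal{A}=0$. If $\cJ>0$, Theorem \ref{energy} shows that $(U,v)=(U_0,v_0)$ after a translation. Since the punctures are exactly the points where $U\to-\infty$, we have $N=1$ and $p_1=0$. If $\cJ=0$, then $U=v=0$ and $N=0$, and what follows applies with flat data in place of the Kerr slice.

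Because $\mathcal{A}=0$, the form $A_\rho d\rho+A_zdz$ is exact on $\Pi$, and can be absorbed into $d\phi$. Equation \eqref{scalar} now reads
\[
\Delta_{\rho,z}\sigma=2\Delta U_0-|\nabla U_0|^2-e^{4u_0}|\nabla v_0|^2 .
\]
The coefficient $\sigma_0$ of the Kerr slice solves the same equation. So $\sigma-\sigma_0$ is a bounded harmonic function on the half-plane, with zero boundary values away from the origin, and it must vanish. Hence $g$ is the Kerr metric off the axis. There $k$ is also the Kerr second fundamental form, by \eqref{twist} and $k'=0$. Both manifolds are complete and their axes have codimension two, so each is the metric completion of the complement of its axis. The isometry therefore extends to all of $M$. It is smooth by the Myers-Steenrod theorem, and it preserves $k$ by continuity. This proves Theorem \ref{main}.

\section{Comparison With Extreme Kerr}\label{sec6}

It remains to prove Proposition \ref{comparison}. This section is independent of Sections \ref{sec3}--\ref{sec5}, and here $C$ depends only on $\cJ$.

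\begin{proof}[Proof of Proposition \ref{comparison}]
\textit{Step 1.} Let $\xi=\exp_{\Phi_0}^{-1}\Phi$, so that $h=|\xi|$, and consider the geodesics $\Phi_t=\exp_{\Phi_0}(t\xi)$. For $\partial\in\{\partial_\rho,\partial_z\}$, at almost every point $X(t)=\partial\Phi_t$ is a Jacobi field with $X(0)=\partial\Phi_0$, $X'(0)=\nabla_\partial\xi$, and $X(1)=\partial\Phi$. The quantity $\langle X',\dot\Phi_t\rangle$ is constant in $t$ and equals $h\,\partial h$. As $\partial h=0$ almost everywhere on $\{h=0\}$, we get $|X'|\geq|\partial h|$. The curvature is negative, so $(|X|^2)''\geq2|X'|^2\geq2(\partial h)^2$. Taylor's formula and summation over $\partial$ yield
\[
|\nabla\Phi|^2\geq|\nabla\Phi_0|^2+2\langle\nabla\Phi_0,\nabla\xi\rangle+|\nabla h|^2 .
\]
Since $\Phi_0$ is harmonic, $\rho\langle\nabla\Phi_0,\nabla\xi\rangle=\operatorname{div}(\rho\langle\nabla\Phi_0,\xi\rangle)$. Together with the identity $e(U,v)=\rho|\nabla\Phi|^2+2U_\rho-\rho^{-1}$, this gives
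\begin{equation}\label{pointwise}
e(U,v)\geq e(U_0,v_0)+\rho|\nabla h|^2+2\operatorname{div}Y,
\end{equation}
where $Y=\rho\langle\nabla\Phi_0,\xi\rangle+(U-U_0)\nabla\rho$ is continuous and lies in $W^{1,2}_{loc}(\Omega_{r_0})$.

\textit{Step 2.} Let $(\xi^1,\xi^2)$ be the components of $\xi$ in the orthonormal frame $(\partial_u,e^{-2u}\partial_v)$ at $\Phi_0$. Then $Y=Y_0+\omega\nabla\rho$, with
\[
Y_0=\rho\left(\xi^1\nabla U_0+\xi^2e^{2u_0}\nabla v_0\right),\qquad\omega=u-u_0-\xi^1 .
\]
We have the estimates
\begin{equation}\label{Ybounds}
|Y_0|\leq\frac{Ch\sin\theta}{1+r},\qquad0\leq\omega\leq2h,\qquad\omega\leq e^{2u}|v-v_0| .
\end{equation}
The first follows from \eqref{kerr}. The second holds because the function $u$ is convex and $1$-Lipschitz on $\Hyp$. For the third, note that $\exp_{\Phi_0}^{-1}$ is $1$-Lipschitz and takes the point $(u,v_0)$ to the vector with components $(u-u_0,0)$, while this point lies within distance $e^{2u}|v-v_0|$ of $\Phi$.

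Near a compact part of the axis in $\{r>r_0\}$, the function $U$ is bounded and $v=\pm2\cJ$. There $e^{2u}|v-v_0|=O(\rho^2)$ by \eqref{kerr}, and $h$ is bounded. Thus
\begin{equation}\label{axis}
Y\to0\quad\text{as }\rho\to0,\text{ locally uniformly in }\{r>r_0\}.
\end{equation}
Next, by \eqref{distance} the distance $s$ from $\Phi_0$ to $(u_0,v)$ satisfies $\frac12s^2\leq\sinh s=e^{2u_0}|v-v_0|$. Since $|v|\leq2\cJ$, it follows from \eqref{kerr} that
\[
h\leq|U-U_0|+s\leq|U|+\frac{C}{\sqrt r}+\frac{C}{(1+r)\sin\theta}.
\]
Applying \eqref{radial} to $U$, we obtain
\begin{equation}\label{average}
\int_0^\pi h(r,\theta)\sin\theta\,d\theta\leq\frac{C(1+\sqrt{E_*})}{\sqrt r}\qquad\text{for all }r>r_0 .
\end{equation}

\textit{Step 3.} For $T>3r_0$, let $\chi(r)$ be the continuous function that equals $1$ on $[3r_0,T]$, vanishes outside $[2r_0,2T]$, and is linear on the two remaining intervals. Multiply \eqref{pointwise} by $\chi(r)\min\{1,(\rho/\tau-1)_+\}$, integrate by parts, and let $\tau\to0$. By \eqref{axis} there is no contribution from the axis, and so
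\[
\int_{\Omega_{r_0}}\chi\left(e(U_0,v_0)+\rho|\nabla h|^2\right)\leq E_*+2\int_{\Omega_{r_0}}\chi'(r)\left(Y_0\cdot\nabla r+\omega\sin\theta\right).
\]
On the inner annulus $\chi'=1/r_0$. By \eqref{Ybounds} and \eqref{average}, its contribution to the last term is at most $C(1+\sqrt{E_*})\sqrt{r_0}$. On the outer annulus $\chi'=-1/T$. There the term containing $\omega$ is nonpositive, and the term containing $Y_0$ contributes $O(T^{-1/2})$. Letting $T\to\infty$, we find that
\[
E_{\Omega_{3r_0}}(U_0,v_0)+\int_{\Omega_{3r_0}}\rho|\nabla h|^2\leq E_*+C\big(1+\sqrt{E_*}\big)\sqrt{r_0}.
\]
Finally, \eqref{kerr} shows that the energy of $(U_0,v_0)$ in $\{r\leq3r_0\}$ is at most $C\min\{r_0,1\}\leq C\sqrt{r_0}$. Since $E(U_0,v_0)=4\sqrt{\cJ}$, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \textit{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Mathematical Series 48, Princeton University Press, 2009.

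\bibitem{Bojarski} B. Bojarski, \textit{Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients}, Mat. Sb. \textbf{43} (1957), 451--503.

\bibitem{Brill} D. Brill, \textit{On the positive definite mass of the Bondi-Weber-Wheeler time-symmetric gravitational waves}, Ann. Physics \textbf{7} (1959), 466--483.

\bibitem{Chrusciel} P. Chru\'sciel, \textit{Mass and angular-momentum inequalities for axi-symmetric initial data sets. I. Positivity of mass}, Ann. Physics \textbf{323} (2008), 2566--2590.

\bibitem{CLW} P. Chru\'sciel, Y. Li, and G. Weinstein, \textit{Mass and angular-momentum inequalities for axi-symmetric initial data sets. II. Angular momentum}, Ann. Physics \textbf{323} (2008), 2591--2613.

\bibitem{Dain} S. Dain, \textit{Proof of the angular momentum-mass inequality for axisymmetric black holes}, J. Differential Geom. \textbf{79} (2008), 33--67.

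\bibitem{HKWX1} Q. Han, M. Khuri, G. Weinstein, and J. Xiong, \textit{Asymptotic analysis of harmonic maps with prescribed singularities}, arXiv:2212.14826.

\bibitem{HKWX2} Q. Han, M. Khuri, G. Weinstein, and J. Xiong, \textit{The mass-angular momentum inequality for multiple black holes}, arXiv:2501.15093.

\bibitem{HKWX3} Q. Han, M. Khuri, G. Weinstein, and J. Xiong, \textit{Kerr black hole uniqueness}, arXiv:2608.23325.

\bibitem{KhuriWeinstein} M. Khuri and G. Weinstein, \textit{The positive mass theorem for multiple rotating charged black holes}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 42.

\bibitem{Mars} M. Mars, \textit{Present status of the Penrose inequality}, Classical Quantum Gravity \textbf{26} (2009), 193001.

\bibitem{Morrey} C. Morrey, \textit{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. Analyticity in the interior}, Amer. J. Math. \textbf{80} (1958), 198--218.

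\bibitem{Penrose} R. Penrose, \textit{Naked singularities}, Ann. New York Acad. Sci. \textbf{224} (1973), 125--134.

\bibitem{SchoenZhou} R. Schoen and X. Zhou, \textit{Convexity of reduced energy and mass angular momentum inequalities}, Ann. Henri Poincar\'e \textbf{14} (2013), 1747--1773.

\bibitem{Sokolowsky} B. Sokolowsky, \textit{Extensions of the mass angular momentum inequality in mathematical relativity}, Ph.D. thesis, Stony Brook University, 2019.

\end{thebibliography}

\end{document}
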